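\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Turbulence models filtered in one direction]
{Three-dimensional turbulence models filtered in one direction,
at and beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Leray-$\alpha$, simplified Bardina and
approximate deconvolution models in a pipe or channel with no-slip walls,
with a filter that acts on the axial variable only. We prove that
finite-energy weak solutions are unique at the scaling-critical order of the
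filter, which is the same as for an isotropic filter on the torus. Strong
solutions remain global when the critical filter is weakened by a slowly
varying factor $g$ with $\int^\infty dr/(rg(r))=\infty$. If
$g(r)=o(\sqrt{\log r})$, the axial viscosity can also be removed, and the
corresponding limit holds uniformly in time. The data may be arbitrarily large,
and the cross-section of the pipe may be any bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid with velocity $u$ and pressure $p$ obeys the
Navier--Stokes equations
\begin{equation}\label{NS}
\partial_t u+u\cdot\nabla u+\nabla p=\Delta u,\qquad \nabla\cdot u=0 .
\end{equation}
In three dimensions the energy is supercritical for \eqref{NS}. To construct
weak solutions, Leray \cite{Leray} replaced the advecting velocity by a
filtered velocity $\overline u$:
\begin{equation}\label{LA}
\partial_t u+\overline u\cdot\nabla u+\nabla p=\Delta u,\qquad \nabla\cdot u=0 .
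\end{equation}
With $\overline u=A^{-1}u$ and $A=I-\alpha^2\Delta$, this is the
Leray-$\alpha$ model of turbulence \cite{CHOT}. A second family used in large
eddy simulation consists of the approximate deconvolution models
\begin{equation}\label{ADM}
\partial_t v+\overline{D_Nv\cdot\nabla D_Nv}+\nabla p=\Delta v,\quad
\nabla\cdot v=0,\qquad D_N=\sum_{i=0}^N(I-A^{-1})^i .
\end{equation}
The case $N=0$ is the simplified Bardina model \cite{CLT,LL}.

Many authors have asked how weak the filter can be. On the torus, take
$A=I+\alpha^{2\theta}(-\Delta)^\theta$. The energy is critical with respect to
scaling when $\theta=1/4$ in \eqref{LA} and when $\theta=1/6$ in \eqref{ADM}.
The Leray-$\alpha$ and Bardina models are globally well-posed at these
exponents \cite{Ali-LES,Ali-Leray}; see also Olson and Titi \cite{OT}. For the
hyperdissipative Navier--Stokes equations, Tao \cite{Tao} showed that the
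critical dissipation may be divided by a function $g$ with
$\int^\infty dr/(rg(r)^2)=\infty$, and suggested that
\begin{equation}\label{osgood}
\int_1^\infty\frac{dr}{r\,g(r)}=\infty
\end{equation}
should suffice. Yamazaki \cite{Yam} obtained logarithmic improvements of this
type for Leray-$\alpha$ models. Barbato, Morandin and Romito \cite{BMR} reached
condition \eqref{osgood} for a class of periodic systems that includes
\eqref{LA} with logarithmically weakened dissipation. In all of these results
the smoothing acts in every direction.

Isotropic filters are poorly suited to flows with walls. Filtering in the
wall-normal direction requires artificial boundary conditions, and it does not
commute with differentiation. For this reason Berselli \cite{Ber} studied a
Bardina model in a channel with a filter in the two directions parallel to the
walls; see also \cite{BC}. A pipe has only one direction of translation
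invariance. If $z$ is the coordinate along its axis, the natural filter is
\begin{equation}\label{filter}
A=I+\alpha^{2\theta}(-\partial_z^2)^\theta .
\end{equation}
Ali \cite{Ali-vert} constructed a unique global weak solution of \eqref{ADM}
with the filter \eqref{filter} in a smooth cylinder, for $\theta>1/2$. To our
knowledge, the following question has remained open. \emph{Is a filter in a
single direction, in the presence of no-slip walls, as effective as an
isotropic filter of the same order on the torus?}

We answer this question affirmatively. With the filter \eqref{filter}, the
models are well-posed in the energy class for $\theta\ge1/4$ and
$\theta\ge1/6$, respectively. Strong solutions are global in the whole
logarithmically supercritical range \eqref{osgood}. At the critical exponents,
and slightly beyond them, viscosity in the axial direction is not needed.

The range $\theta>1/4$ for \eqref{LA} is an easy consequence of the embedding
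of $H^{2\theta}$ into $L^\infty$ in one variable. This embedding fails at the
critical exponent, and a two-dimensional type estimate for the difference of
two solutions then loses a logarithm. We avoid the loss by measuring the
difference in a norm of negative order in $z$ alone. Uniqueness through a
weaker norm goes back to Yudovich \cite{Yu}. Norms of negative order in only
some of the variables were used by Iftimie \cite{If} and by Cao, Guo and Titi
\cite{CGT}. For supercritical filters we construct a weight on the axial
frequencies, depending on the size of the data, for which the weighted energy
does not increase. This is similar in spirit to the data-dependent moduli of
continuity of \cite{DKSV}. When the axial viscosity is absent, we use
incompressibility to exchange an axial derivative for a transverse one, as in
Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}.

\section{Main results}

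We first put \eqref{LA} and \eqref{ADM} into a common form. We then fix the
function spaces and state three theorems, on weak solutions, on strong
solutions, and on the limit of zero axial viscosity.

\subsection{The Models}

Let $\T=\mathbb R/2\pi\Z$ and $\Omega=D\times\T$, with coordinates $(x_h,z)$.
The cross-section $D$ is either a bounded open subset of $\mathbb R^2$, with no
regularity assumption, or $\T\times(0,1)$. We write $u=(u^h,u^3)$, and
$\nabla_h$, $\Delta_h$ act on $x_h$. Real vector fields are expanded as
\[
u=\sum_{k\in\Z}u_k(x_h)e^{ikz}.
\]
A \emph{triad} is a triple $(j,k,l)\in\Z^3$ with $j+k+l=0$. We set
$\br k=1+|k|$ and
\[
\mu=\min\{\br j,\br k,\br l\},\qquad L=\max\{\br j,\br k,\br l\}.
\]
In every triad, the two largest of $\br j,\br k,\br l$ are at least $L/2$.

Given a real function $\sigma$ on triads, define
\[
B(u,v)=\sum_{j,k}\sigma(j,k,-j-k)\,(u_je^{ijz})\cdot\nabla(v_ke^{ikz}).
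\]
For $0\le\eps\le1$ we study the system
\begin{equation}\label{model}
\begin{aligned}
&\partial_tu+B(u,u)+\nabla p=\Delta_hu+\eps\,\partial_z^2u,\qquad
\nabla\cdot u=0 &&\text{in }\Omega,\\
&u=0 &&\text{on }\partial D\times\T,
\end{aligned}
\end{equation}
with initial value $u^{\rm in}$. We assume that
\begin{align}
&\sigma(j,k,l)=\sigma(j,l,k)=\sigma(-j,-k,-l),\label{sym}\\
&|\sigma(j,k,l)|\le g(\mu)\,\mu^{-1/4}\br j^{-1/4},\label{size}
\end{align}
where $g:[1,\infty)\to[1,\infty)$ satisfies
\begin{equation}\label{slow}
g(r)\ \text{is nondecreasing},\qquad r^{-1/16}g(r)\ \text{is nonincreasing}.
\end{equation}
Then $g$ is continuous and $|\sigma|\le g(1)$. We call the model
\emph{critical} if $g$ can be taken constant. For large $a$, the functions
$\log(a+r)$ and $\log(a+r)\log\log(a+r)$ satisfy both \eqref{slow} and
\eqref{osgood}.

\smallskip
\noindent\emph{The Leray-$\alpha$ model.}
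If the filter has a real even symbol $m(k)$, then \eqref{LA} corresponds to
$\sigma=m(j)$. Since $r^{-1/4}g(r)$ is nonincreasing, \eqref{size} holds when
\[
|m(k)|\le g(\br k)\br k^{-1/2}.
\]
For \eqref{filter} with $\theta\ge1/4$, one can take $g$ constant.

\smallskip
\noindent\emph{The Bardina and deconvolution models.}
Let $a(k)\ge1$ and $d(k)\in[1,N+1]$ be the symbols of $A$ and $D_N$. Put
$u=(AD_N)^{1/2}v$, and let $M$ have symbol $m=(d/a)^{1/2}$. Then \eqref{ADM}
becomes \eqref{model} with $B(u,u)=M(Mu\cdot\nabla Mu)$, so that
$\sigma=m(j)m(k)m(l)$. Suppose that
\[
|m(k)|^3\le g(\br k)\br k^{-1/2}.
\]
By \eqref{slow},
\[
|\sigma|\le Cg(\mu)^{1/3}g(L)^{2/3}\mu^{-1/6}L^{-1/3}
\le Cg(\mu)\mu^{-1/2}(\mu/L)^{7/24}.
\]
This gives \eqref{size} with $g$ multiplied by a constant. For \eqref{filter}
with $\theta\ge1/6$, one can again take $g$ constant.

\subsection{Notations}

The norm of $L^2(D)$ is denoted by $\|\cdot\|$. Dot products of complex vectors
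are bilinear. Let
\[
V_k=\{f\in H^1_0(D;\mathbb C^3):\ \nabla_h\cdot f^h+ikf^3=0\},
\]
and let $H_k$ be the closure of $V_k$ in $L^2(D)$. For $f\in V_k$ we write
\[
\nabla f=(\nabla_hf,ikf),\qquad [f]=\|f\|^{1/2}\|\nabla_hf\|^{1/2}.
\]
The only properties of $D$ that we use are the compactness of the embedding
$H^1_0(D)\subset L^2(D)$ and the inequalities of Ladyzhenskaya and Poincar\'e,
\begin{equation}\label{lady}
\|f\|_{L^4(D)}\le C[f],\qquad \|f\|\le C\|\nabla_hf\|,\qquad f\in H_0^1(D).
\end{equation}
For $s\in\mathbb R$ and a field $u$ on $\Omega$, put
\[
\|u\|_s^2=\sum_k\br k^{2s}\|u_k\|^2,\qquad
[u]_s=\|u\|_s^{1/2}\|\nabla_hu\|_s^{1/2}.
\]
The index $s$ counts derivatives in $z$ only. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{cs}
\sum_k\br k^{2s}[u_k]^2\le[u]_s^2 .
\end{equation}
Let $\cH^s$ be the space of real fields with $u_k\in H_k$ and $\|u\|_s<\infty$.
Let $\cV^s$ be the space of real fields with $u_k\in V_k$ and
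$\|\nabla_hu\|_s<\infty$. Thus $\cH^0$ is the energy space, and $\cH^1$
consists of those $u\in\cH^0$ with $\partial_zu\in L^2(\Omega)$.

For a triad $(j,k,l)$ and $f\in V_j$, $v\in V_k$, $\varphi\in V_l$, set
\[
\beta(f,v,\varphi)=\int_D(f^h\cdot\nabla_hv+ikf^3v)\cdot\varphi\,dx_h .
\]
A \emph{weak solution} of \eqref{model} is a field
$u\in L^\infty(0,T;\cH^0)\cap L^2(0,T;\cV^0)$ with
$\eps\,\partial_zu\in L^2(\Omega\times(0,T))$, for all $T>0$, such that
$u(0)=u^{\rm in}$ and
\begin{equation}\label{weak}
\begin{split}
\frac d{dt}\int_Du_{-l}\cdot\varphi\,dx_h
&+\int_D\big(\nabla_hu_{-l}:\nabla_h\varphi+\eps l^2u_{-l}\cdot\varphi\big)dx_h\\
&+\sum_{j+k=-l}\sigma(j,k,l)\,\beta(u_j,u_k,\varphi)=0
\end{split}
\end{equation}
for every $l\in\Z$ and $\varphi\in V_l$. No energy inequality is assumed. We
show in Subsection~\ref{sec-energy} that the series converges and that every
mode is continuous in time. The pressure is recovered in the usual way. A
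\emph{strong solution} is a weak solution that belongs to
$L^\infty(0,T;\cH^1)\cap L^2(0,T;\cV^1)$ for all $T>0$.

Unless stated otherwise, $C$ depends only on $D$ and $g(1)$.

\subsection{Statements of Main Results}

Conditions \eqref{sym}--\eqref{slow} are assumed in all three theorems. The
first theorem says that the critical models are well-posed for arbitrary data
of finite energy.

\begin{theorem}[\textbf{Well-posedness of weak solutions for critical filters}]
\label{thm-weak}
Let $\eps=1$ and let $g$ be constant. For every $u^{\rm in}\in\cH^0$, system
\eqref{model} has exactly one weak solution. It belongs to
$C([0,\infty);\cH^0)$ and satisfies
\begin{equation}\label{energy}
\|u(t)\|_0^2+2\int_0^t\|\nabla u\|_0^2\,dt'=\|u^{\rm in}\|_0^2 .
\end{equation}
Any two weak solutions $u$ and $v$ satisfy
\begin{equation}\label{lip}
\sup_{t\ge0}\|u(t)-v(t)\|_{-1/8}^2\le
e^{C(\|u^{\rm in}\|_0^4+\|v^{\rm in}\|_0^2)}\,
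\|u^{\rm in}-v^{\rm in}\|_{-1/8}^2 .
\end{equation}
For every $T>0$, the map $u^{\rm in}\mapsto u$ is continuous from $\cH^0$ into
$C([0,T];\cH^0)\cap L^2(0,T;H^1(\Omega))$.
\end{theorem}

When $g$ is unbounded, the energy is supercritical. Nevertheless, one axial
derivative of the data is enough for global well-posedness.

\begin{theorem}[\textbf{Global strong solutions for supercritical filters}]
\label{thm-strong}
Let $\eps=1$ and assume \eqref{osgood}. For every $u^{\rm in}\in\cH^1$, system
\eqref{model} has exactly one strong solution, and
\begin{equation}\label{strongbound}
\sup_{t>0}\Big(\|u\|_1^2+t\|\nabla_hu\|_0^2+t^2\|\partial_tu\|_0^2\Big)
+\int_0^\infty\|\nabla_hu\|_1^2\,dt\le K,
\end{equation}
where $K$ depends only on $D$, $g$ and an upper bound for $\|u^{\rm in}\|_1$.
Any other strong solution $v$ satisfies
\begin{equation}\label{stab}
\sup_{t\ge0}\|v-u\|_0^2+\int_0^\infty\|\nabla_h(v-u)\|_0^2\,dt
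\le K\|v^{\rm in}-u^{\rm in}\|_0^2 .
\end{equation}
\end{theorem}

By \eqref{strongbound}, the solution is bounded in $H^1(\Omega)$ on
$[t_0,\infty)$ for every $t_0>0$. In the critical case, the weak solution of
Theorem~\ref{thm-weak} lies in $\cH^1$ at almost every time. By uniqueness, it
is therefore a strong solution on every interval $[t_0,\infty)$ with $t_0>0$.

The last theorem removes the viscosity in the direction of the filter.

\begin{theorem}[\textbf{Vanishing axial viscosity}]\label{thm-limit}
Assume that $g(r)=o(\sqrt{\log r})$ as $r\to\infty$, which includes the
critical case. Then the conclusions of Theorem~\ref{thm-strong} hold for every
$\eps\in[0,1]$, with $K$ independent of $\eps$. The strong solutions
$u^{(\eps)}$ with a common initial value $u^{\rm in}\in\cH^1$ satisfy
\begin{equation}\label{rate}
\sup_{t\ge0}\|u^{(\eps)}-u^{(0)}\|_0^2
+\int_0^\infty\|\nabla_h(u^{(\eps)}-u^{(0)})\|_0^2\,dt\le K\eps .
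\end{equation}
\end{theorem}

\begin{remark}
On $\mathbb R^3$, with $\sigma$ homogeneous of degree $-\gamma$, the equations
are invariant under $u\mapsto\kappa^{1+\gamma}u(\kappa x,\kappa^2t)$. This
scaling preserves the energy exactly when $\gamma=1/2$, which is the degree in
\eqref{size}. We make no claim about blow-up when \eqref{osgood} fails, nor
about the unfiltered case $\sigma=1$.
\end{remark}

\section{Estimates for Triad Interactions}

We collect here the inequalities on which all three proofs rest. The first
concerns a single triad.

\begin{proposition}\label{prop-triad}
Let $(j,k,l)$ be a triad and let $f\in V_j$, $v\in V_k$, $\varphi\in V_l$. Then
$\beta(f,v,\varphi)=-\beta(f,\varphi,v)$, and
\begin{align}
|\beta(f,v,\varphi)|&\le C\min\big\{[f]\,\|\nabla v\|\,[\varphi],\
[f]\,[v]\,\|\nabla\varphi\|\big\},\label{t1}\\
|\beta(f,v,\varphi)|&\le C[f]\,\|\nabla_hv\|\,[\varphi]
+C\frac{\br k}{\br j}\,\|\nabla_hf\|\,[v]\,[\varphi].\label{t2}
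\end{align}
\end{proposition}

\begin{proof}
Since $k+l=-j$, integration by parts gives
\[
\beta(f,v,\varphi)+\beta(f,\varphi,v)
=-\int_D(\nabla_h\cdot f^h+ijf^3)\,v\cdot\varphi\,dx_h=0 .
\]
H\"older's inequality and \eqref{lady} now yield \eqref{t1}. The relation
$ijf^3=-\nabla_h\cdot f^h$ and Poincar\'e's inequality give
$\br j\|f^3\|\le C\|\nabla_hf\|$. For \eqref{t2}, estimate the term containing
$f^3$ by placing $f^3$ in $L^2$ and $v,\varphi$ in $L^4$.
\end{proof}

The next proposition allows us to sum over triads.

\begin{proposition}\label{prop-sum}
Let $\gamma>0$. For nonnegative sequences $x,y,\zeta$ on $\Z$,
\[
\sum_{j+k+l=0}\mu^{-1/2}\Big(\frac\mu L\Big)^\gamma x_j\,y_k\,\zeta_l
\le C_\gamma\|x\|_{\ell^2}\|y\|_{\ell^2}\|\zeta\|_{\ell^2}.
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to treat the triads with $\mu=\br j$. For these the
kernel is at most $\br j^{\gamma-1/2}\br k^{-\gamma}$, and $|j|\le|k|$. By the
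Cauchy--Schwarz inequality, their contribution is at most
\[
\Big(\sum_ky_k^2\br k^{-2\gamma}\sum_{|j|\le|k|}\br j^{2\gamma-1}\Big)^{1/2}
\Big(\sum_{j,l}x_j^2\zeta_l^2\Big)^{1/2}.
\]
The inner sum in the first factor is at most $C_\gamma\br k^{2\gamma}$.
\end{proof}

A \emph{weight} is a function $w:[1,\infty)\to[0,\infty)$, and we write
$w_k=w(\br k)$. Define
\[
b_w(f,v,\varphi)=\sum_{j+k+l=0}\sigma(j,k,l)\,w_l\,\beta(f_j,v_k,\varphi_l),
\]
and write $b$ when $w\equiv1$. Suppose that the series for $b_w(f,v,v)$
converges absolutely. Exchanging $k$ and $l$, and using \eqref{sym} and the
antisymmetry of $\beta$, we obtain
\begin{equation}\label{comm}
b_w(f,v,v)=\sum_{\substack{j+k+l=0\\|k|<|l|}}
\sigma(j,k,l)\,(w_l-w_k)\,\beta(f_j,v_k,v_l).
\end{equation}
In particular $b(f,v,v)=0$. The difference $w_l-w_k$ will produce the factor
\[
\lambda=\log\frac{\br l}{\br k},
\]
which has the following properties.

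\begin{proposition}\label{prop-log}
For every triad with $|k|<|l|$,
\begin{align}
\lambda\,|\sigma|&\le Cg(\mu)\,\mu^{-1/2}(\mu/L)^{3/16},\label{k1}\\
\lambda\,|\sigma|\Big(1+\frac{\br k}{\br j}\Big)&\le Cg(\mu)\,\mu^{-1/2},
\label{k2}
\end{align}
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Suppose first that $|j|\le|k|$. Then $\mu=\br j$ and $\br k\ge L/2$. Hence
\[
|\sigma|\le g(\mu)\mu^{-1/2},\qquad
\lambda\le\frac{|j|}{\br k}\le\frac{2\mu}L,\qquad
\lambda\Big(1+\frac{\br k}{\br j}\Big)\le2 .
\]
Suppose next that $|k|<|j|$. Then $\mu=\br k$ and $\br j\ge L/2$. Hence
\[
|\sigma|\le Cg(\mu)\mu^{-1/2}(\mu/L)^{1/4},\qquad
\lambda\le16(L/\mu)^{1/16},\qquad 1+\frac{\br k}{\br j}\le2 .
\]
Both inequalities follow in each case.
\end{proof}

Finally, we record two bounds that use only the boundedness of $\sigma$.

\begin{proposition}\label{prop-b}
We have
\begin{align}
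|b(f,v,\varphi)|&\le C[f]_1[v]_1\|\nabla_h\varphi\|_0,\label{b1}\\
2|b(f,v,f)|&\le\|\nabla_hf\|_0^2+\Phi_v\|f\|_0^2,\qquad
\Phi_v=C(1+\|v\|_1^2)\|\nabla_hv\|_1^2 .\label{b2}
\end{align}
The series converge absolutely when the norms on the right are finite.
\end{proposition}

\begin{proof}
We use Young's inequality for convolutions together with
$\|x\|_{\ell^1}\le C\|\br\cdot x\|_{\ell^2}$. By \eqref{lady},
\[
\|\nabla\varphi_l\|\le C(\br j+\br k)\|\nabla_h\varphi_l\|.
\]
Thus the second bound in \eqref{t1} and \eqref{cs} give \eqref{b1}.

Next apply \eqref{t2}. In its first term place $\|\nabla_hv_k\|$ in $\ell^1$,
and in its second term place $\br j^{-1}\|\nabla_hf_j\|$ in $\ell^1$. This
gives
\[
|b(f,v,f)|\le C\|\nabla_hv\|_1[f]_0^2+C\|\nabla_hf\|_0[v]_1[f]_0 ,
\]
and \eqref{b2} follows from Young's inequality for products.
\end{proof}

\section{Global Existence and Uniqueness of Weak Solutions}

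In this section we prove Theorem~\ref{thm-weak}. We set up the approximation
scheme for general $g$ and $\eps$, since it is used again later.

\subsection{Global Existence of Weak Solutions}\label{sec-exist}

\subsubsection{The Galerkin System}

For each $k$, choose increasing finite-dimensional subspaces
$V_k^n\subset V_k$ whose union is dense. We require that $V^n_{-k}$ be the
complex conjugate of $V^n_k$, and that $V_k^n=\{0\}$ for $|k|>n$. Let $u^n$ be
the real field with $u^n_k\in V_k^n$ that satisfies \eqref{weak} for all
$\varphi\in V_l^n$, and for which $u_k^n(0)$ is the $L^2$ projection of
$u_k^{\rm in}$.

For every weight $w$, the function $w_lu^n_l$ is an admissible test function.
Therefore
\begin{equation}\label{wid}
\frac12\frac d{dt}\sum_lw_l\|u^n_l\|^2
+\sum_lw_l\big(\|\nabla_hu^n_l\|^2+\eps l^2\|u^n_l\|^2\big)
=-b_w(u^n,u^n,u^n).
\end{equation}
For $w\equiv1$ the right side vanishes. Thus $u^n$ exists for all time, and
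\begin{equation}\label{gal}
\|u^n(t)\|_0^2
+2\int_0^t\big(\|\nabla_hu^n\|_0^2+\eps\|\partial_zu^n\|_0^2\big)dt'
\le\|u^{\rm in}\|_0^2 .
\end{equation}

\subsubsection{Passing to the Limit}\label{sec-pass}

Suppose that $u^n$ is also bounded in $L^2(0,T;\cH^1)$ for every $T$. When
$\eps=1$, this follows from \eqref{gal}. We show that a subsequence converges
to a weak solution.

Fix $l$ and $\varphi\in V_l^{n_0}$. By \eqref{t1} and \eqref{cs},
\begin{equation}\label{modebound}
\sum_{j+k=-l}|\sigma\,\beta(u^n_j,u^n_k,\varphi)|
\le C[u^n]_0^2\,\|\nabla\varphi\| .
\end{equation}
The right side is bounded in $L^2(0,T)$. Hence
$\int_Du^n_{-l}\cdot\varphi\,dx_h$ is bounded in $H^1(0,T)$ for $n\ge n_0$.
Along a diagonal subsequence, each $u_l^n$ converges to a limit $u_l$ weakly in
$H_l$, uniformly on $[0,T]$, and weakly in $L^2(0,T;V_l)$. The embedding
$V_l\subset H_l$ is compact, so the convergence is strong in
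$L^2(0,T;L^2(D))$. By \eqref{lady}, it is also strong in $L^2(0,T;L^4(D))$.

Consequently each term
$\beta(u_j^n,u_k^n,\varphi)=-\beta(u_j^n,\varphi,u_k^n)$ converges in
$L^1(0,T)$. Moreover,
\[
\sum_{|j|>J}[u_j^n]^2\le J^{-1}\|u^n\|_1\|\nabla_hu^n\|_0 .
\]
The terms with $|j|>J$ in \eqref{modebound} therefore contribute $O(J^{-1/2})$
in $L^1(0,T)$, uniformly in $n$. Thus $u$ satisfies \eqref{weak} for our
$\varphi$, and by density for all $\varphi\in V_l$. Also $u(0)=u^{\rm in}$.

\subsection{The Energy Equality}\label{sec-energy}

Let $u$ be any weak solution. Estimate \eqref{modebound} applies to $u$, so the
time derivative of each mode $u_l$ belongs to $L^2(0,T;V_l')$. By the
Lions--Magenes lemma, $u_l\in C([0,T];H_l)$, and we may take $\varphi=u_l$ in
\eqref{weak}. Thus \eqref{wid} holds for $u$ whenever $w$ has bounded support.
For such weights the series $b_w$ converges absolutely. The same remarks apply
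to the difference of two weak solutions.

For the rest of this section, $\eps=1$ and $g$ is constant. Take
$w^N(r)=(1-r/N)_+$. For $|k|<|l|$ we have $|w_l^N-w_k^N|\le\lambda$, and
$w^N_l-w^N_k\to0$ as $N\to\infty$. By \eqref{t1}, \eqref{k1} and
Proposition~\ref{prop-sum},
\[
\sum_{\substack{j+k+l=0\\|k|<|l|}}\lambda\,|\sigma\,\beta(u_j,u_k,u_l)|
\le C[u]_0^2\|\nabla u\|_0\le C\|u\|_0\|\nabla u\|_0^2 .
\]
The right side is integrable in time. Formula \eqref{comm} and dominated
convergence give $b_{w^N}(u,u,u)\to0$ in $L^1(0,T)$. Integrating \eqref{wid}
and letting $N\to\infty$, we obtain \eqref{energy} for every $t$. Since each
mode of $u$ and the norm $\|u\|_0$ are continuous in time,
$u\in C([0,\infty);\cH^0)$.

\subsection{Uniqueness of Weak Solutions}

Let $u$ and $v$ be weak solutions, and put $\delta=u-v$. Then
$B(u,u)-B(v,v)=B(u,\delta)+B(\delta,v)$. We now take
\[
w(r)=r^{-1/4},\qquad w^N(r)=(r^{-1/4}-N^{-1/4})_+ .
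\]
Testing the equation for $\delta$ with $w^N_l\delta_l$ gives
\begin{equation}\label{diff}
\frac12\frac d{dt}\sum_lw_l^N\|\delta_l\|^2+\sum_lw_l^N\|\nabla\delta_l\|^2
=-b_{w^N}(u,\delta,\delta)-b_{w^N}(\delta,v,\delta).
\end{equation}

For the first term on the right we use \eqref{comm}. If $|k|<|l|$, then
\[
|w^N_l-w^N_k|\le w_k-w_l\le\tfrac14\lambda w_k
\le\tfrac14\lambda\,(L/\mu)^{1/8}(w_kw_l)^{1/2}.
\]
Together with \eqref{k1}, this gives
\[
|\sigma|\,|w_l^N-w_k^N|\le C\mu^{-1/2}(\mu/L)^{1/16}(w_kw_l)^{1/2}.
\]
By \eqref{t1} and Proposition~\ref{prop-sum},
\begin{equation}\label{d1}
|b_{w^N}(u,\delta,\delta)|\le C[u]_0\,\|\nabla\delta\|_{-1/8}\,[\delta]_{-1/8}.
\end{equation}

The second term has no cancellation, and it is here that the negative order is
needed. Since $\br j\br l\ge\mu L/2$, assumption \eqref{size} gives
\begin{align*}
|\sigma|\,w_l^N&\le C\mu^{-1/4}(\br j\br l)^{-1/8}(w_jw_l)^{1/2}\\
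&\le C\mu^{-1/2}(\mu/L)^{1/8}(w_jw_l)^{1/2}.
\end{align*}
Using \eqref{t1} and Proposition~\ref{prop-sum} again, we find
\begin{equation}\label{d2}
|b_{w^N}(\delta,v,\delta)|\le C\|\nabla v\|_0\,[\delta]_{-1/8}^2 .
\end{equation}

The bounds \eqref{d1} and \eqref{d2} are independent of $N$ and integrable in
time. Integrate \eqref{diff}, let $N\to\infty$, and apply Young's inequality.
The result is
\[
\|\delta(t)\|_{-1/8}^2\le\|\delta(0)\|_{-1/8}^2
+C\int_0^t\big(\|u\|_0^2\|\nabla u\|_0^2+\|\nabla v\|_0^2\big)
\|\delta\|_{-1/8}^2\,dt' .
\]
Gr\"onwall's inequality and \eqref{energy} give \eqref{lip}. In particular,
weak solutions are unique.

\subsection{Continuous Dependence in the Energy Norm}

Let $v^n$ be weak solutions whose initial values converge to $u^{\rm in}$ in
$\cH^0$. By \eqref{energy} and \eqref{lip}, the pair $(v^n(T),\nabla v^n)$
converges weakly to $(u(T),\nabla u)$ in
$\cH^0\times L^2(\Omega\times(0,T))$. By \eqref{energy}, the quantity
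$\|v^n(T)\|_0^2+2\int_0^T\|\nabla v^n\|_0^2\,dt$ converges to the same quantity
for $u$. The convergence of the pair is therefore strong.

Using \eqref{energy} once more, we see that $\|v^n(t)\|_0\to\|u(t)\|_0$
uniformly on $[0,T]$. The set $u([0,T])$ is compact in $\cH^0$, so \eqref{lip}
implies that the inner product $(v^n-u,u)_0$ tends to zero uniformly on
$[0,T]$. Hence
\[
\|v^n-u\|_0^2=\|v^n\|_0^2-\|u\|_0^2-2(v^n-u,u)_0\longrightarrow0
\]
uniformly on $[0,T]$. This proves Theorem~\ref{thm-weak}.

\section{Global Well-Posedness of Strong Solutions}

We now prove Theorem~\ref{thm-strong}. The assumptions $\eps=1$ and
\eqref{osgood} enter only in the estimate of $\|u\|_{1/8}$. The later steps are
written for all $\eps\in[0,1]$.

\subsection{Global Existence of Strong Solutions}

In this subsection $u$ denotes a Galerkin solution $u^n$, and all bounds are
independent of $n$. We may assume that $u^{\rm in}\ne0$.

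\subsubsection{Construction of the Weight}

Let $c>0$ and $G(r)=\int_1^rd\rho/(\rho g(\rho))$. By \eqref{osgood}, there is
a finite $R>1$ with $G(R)=2/c$. The function
\[
W(r)=\Big(1-\frac c2G(r)\Big)^{-2},\qquad 1\le r<R,
\]
satisfies $rW'/W=cW^{1/2}/g$, and it tends to infinity as $r\to R$. Let
$r_*\in[1,R)$ be the first point at which $cW^{1/2}/g\ge1/4$. Define
\[
w(r)=W(r)\quad\text{for }r\le r_*,\qquad
w(r)=W(r_*)(r/r_*)^{1/4}\quad\text{for }r\ge r_* .
\]
By \eqref{slow}, the function $w^{1/2}/g$ is nondecreasing on $[r_*,\infty)$.
Hence, for all $r\ne r_*$,
\begin{equation}\label{w1}
0\le\frac{rw'(r)}{w(r)}\le\min\Big\{\frac14,\ \frac{c\,w(r)^{1/2}}{g(r)}\Big\}.
\end{equation}
Since $w(1)=1$ and $r_*<R$, we also have
\begin{equation}\label{w2}
(r/R)^{1/4}\le w(r)\le r^{1/4},\qquad r\ge1 .
\end{equation}
The upper bound in \eqref{w2} does not depend on $c$. This will allow us to
choose $c$ in terms of the initial value.

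\subsubsection{Estimate for $\|u\|_{1/8}$}

Let $\eps=1$, and put
\[
E=\sum_lw_l\|u_l\|^2,\qquad F=\sum_lw_l\|\nabla u_l\|^2 .
\]
Consider a triad with $|k|<|l|$. Both $w$ and $g$ are nondecreasing, and
$\mu\le\br k$. Therefore \eqref{w1} gives
\[
w_l-w_k\le w_l\log\frac{w_l}{w_k}\le\frac{c\,\lambda\,w_l^{3/2}}{g(\mu)} .
\]
By \eqref{w1}, the function $r^{-1/4}w(r)$ is nonincreasing. As two of
$\br j,\br k,\br l$ are at least $L/2$, it follows that
\[
w_l^{3/2}\le w(L)^{3/2}\le C(L/\mu)^{1/8}(w_jw_kw_l)^{1/2}.
\]
When we combine these inequalities with \eqref{k1}, the factor $g(\mu)$
cancels:
\[
|\sigma|\,(w_l-w_k)\le Cc\,\mu^{-1/2}(\mu/L)^{1/16}(w_jw_kw_l)^{1/2}.
\]
Note that $\sum_kw_k[u_k]^2\le E^{1/2}F^{1/2}$. Thus \eqref{wid}, \eqref{comm},
\eqref{t1} and Proposition~\ref{prop-sum} yield
\begin{equation}\label{lyap}
\frac12\frac{dE}{dt}+F\le C_0\,c\,E^{1/2}F,
\end{equation}
where $C_0$ depends only on $D$.

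Choose $c=(2C_0\|u^{\rm in}\|_{1/8})^{-1}$. By \eqref{w2},
$E(0)\le\|u^{\rm in}\|_{1/8}^2$. By \eqref{lyap}, $E$ is nonincreasing as long
as $E\le4\|u^{\rm in}\|_{1/8}^2$. By continuity,
$E(t)\le\|u^{\rm in}\|_{1/8}^2$ for all $t$, and then \eqref{lyap} gives
$E'+F\le0$. The lower bound in \eqref{w2} now yields
\begin{equation}\label{eighth}
\|u(t)\|_{1/8}^2+\int_0^t\|\nabla u\|_{1/8}^2\,dt'
\le R^{1/4}\|u^{\rm in}\|_{1/8}^2 ,
\end{equation}
where $R$ is determined by $G(R)=4C_0\|u^{\rm in}\|_{1/8}$.

\subsubsection{Estimate for $\|u\|_1$}\label{sec-one}

For $0<s\le1$, put
\[
N_s=\Big(\sum_{q\in\Z}g(\br q)^2\br q^{-1-2s}\Big)^{1/2}.
\]
By \eqref{slow}, $N_{1/8}<\infty$.

\begin{proposition}\label{prop-power}
Let $0<s,\tau\le1$ and $w(r)=r^{2\tau}$. Then
\[
|b_w(u,u,u)|\le C\tau N_s\Big(\|\nabla_hu\|_s[u]_\tau^2
+[u]_s[u]_\tau\|\nabla_hu\|_\tau\Big),
\]
where $C$ depends only on $D$.
\end{proposition}

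\begin{proof}
For $|k|<|l|$ we have $w_l-w_k\le2\tau\lambda L^{2\tau}$. By \eqref{k2},
\begin{equation}\label{powerkernel}
|\sigma|\,(w_l-w_k)\Big(1+\frac{\br k}{\br j}\Big)
\le C\tau\,g(\mu)\mu^{-1/2}L^{2\tau}.
\end{equation}
Thus \eqref{comm} and \eqref{t2} bound $|b_w(u,u,u)|$ by
\[
C\tau\sum_{j+k+l=0}g(\mu)\mu^{-1/2}L^{2\tau}
\Big([u_j]\|\nabla_hu_k\|+\|\nabla_hu_j\|[u_k]\Big)[u_l].
\]
Split this sum according to which index is smallest. Place the corresponding
factor in $\ell^1$, using
\[
\sum_qg(\br q)\br q^{-1/2}x_q\le N_s\|\br\cdot^sx\|_{\ell^2}.
\]
The other two indices have brackets comparable to $L$. Attach $L^\tau$ to each
of the two remaining factors and place them in $\ell^2$. The conclusion follows
from \eqref{cs}.
\end{proof}

Take $\tau=1$ and use \eqref{wid} and Young's inequality. For every
$\eps\in[0,1]$ we obtain
\begin{equation}\label{one}
\frac d{dt}\|u\|_1^2+\|\nabla_hu\|_1^2
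\le C\big(N_s^2+N_s^4\|u\|_s^2\big)\|\nabla_hu\|_s^2\,\|u\|_1^2 .
\end{equation}
For $s=1/8$, the coefficient of $\|u\|_1^2$ is integrable on $(0,\infty)$ by
\eqref{eighth}. Gr\"onwall's inequality gives
\begin{equation}\label{onebound}
\sup_{t\ge0}\|u\|_1^2+\int_0^\infty\|\nabla_hu\|_1^2\,dt\le K .
\end{equation}
Here and below, $K$ denotes constants with the dependence stated in
Theorem~\ref{thm-strong}. In particular,
$\int_0^\infty(\Phi_u+[u]_1^4)\,dt\le K$.

\subsubsection{Estimates for $\partial_tu$ and $\nabla_hu$}\label{sec-time}

Write $u'=\partial_tu$. Differentiate the Galerkin system in time and test with
$u'$. Since $b(u,u',u')=0$, estimate \eqref{b2} gives
\[
\frac d{dt}\|u'\|_0^2+\|\nabla_hu'\|_0^2\le\Phi_u\|u'\|_0^2 .
\]
Multiply by $t^2$ and apply Gr\"onwall's inequality. With
$I=\int_0^Tt\|u'\|_0^2\,dt$, we find
\begin{equation}\label{time}
T^2\|u'(T)\|_0^2+\int_0^Tt^2\|\nabla_hu'\|_0^2\,dt\le KI .
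\end{equation}

Next put $Q=\|\nabla_hu\|_0^2+\eps\|\partial_zu\|_0^2$, and test the Galerkin
system with $tu'$. By \eqref{b1}, \eqref{gal} and \eqref{time},
\[
I+\frac T2Q(T)\le\frac12\int_0^TQ\,dt
+C\int_0^T[u]_1^2\;t\|\nabla_hu'\|_0\,dt\le K+KI^{1/2}.
\]
Hence $I+TQ(T)\le K$ for every $T$. Together with \eqref{onebound} and
\eqref{time}, this proves \eqref{strongbound} for the Galerkin solutions.

By \eqref{onebound}, the compactness argument of
Subsection~\ref{sec-pass} applies. By weak lower semicontinuity, the limit is a
strong solution that satisfies \eqref{strongbound}.

\subsection{Uniqueness and Continuous Dependence on Initial Data}
\label{sec-stab}

Let $u$ be the solution just constructed, let $v$ be any strong solution with
the same $\eps$, and put $\delta=v-u$. Then
\[
B(v,v)-B(u,u)=B(v,\delta)+B(\delta,u).
\]
By \eqref{b1}, the series $b(v,\delta,\delta)$ and $b(\delta,u,\delta)$
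converge absolutely in $L^1(0,T)$. We may therefore add the energy identities
for all the modes of $\delta$, and $b(v,\delta,\delta)=0$. By \eqref{b2},
\begin{equation}\label{stabode}
\frac d{dt}\|\delta\|_0^2+\|\nabla_h\delta\|_0^2\le\Phi_u\|\delta\|_0^2 .
\end{equation}
Since $\int_0^\infty\Phi_u\,dt\le K$, Gr\"onwall's inequality gives
\eqref{stab}, and hence uniqueness. This proves Theorem~\ref{thm-strong}.

\section{Vanishing Axial Viscosity Limit}

It remains to prove Theorem~\ref{thm-limit}. Estimate \eqref{eighth} used the
axial viscosity, so we first replace it by an estimate that is uniform in
$\eps$.

We claim that
\begin{equation}\label{small}
sN_s\longrightarrow0\qquad\text{as }s\to0^+ .
\end{equation}
Given $\eta>0$, the hypothesis on $g$ provides a constant $C_\eta$ such that
$g(r)^2\le C_\eta+\eta\log r$ for all $r\ge1$. Therefore
\[
N_s^2\le C\big(C_\eta s^{-1}+\eta s^{-2}\big),\qquad 0<s\le1 .
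\]
Thus $N_s$ is finite and $\limsup_{s\to0}s^2N_s^2\le C\eta$, which proves
\eqref{small}.

Let $u$ be a Galerkin solution with any $\eps\in[0,1]$.
Proposition~\ref{prop-power} with $\tau=s$ and identity \eqref{wid} give
\[
\frac12\frac d{dt}\|u\|_s^2+\|\nabla_hu\|_s^2
\le C_1\,sN_s\,\|u\|_s\|\nabla_hu\|_s^2,
\]
where $C_1$ depends only on $D$. By \eqref{small}, we can fix $s\in(0,1]$ such
that $C_1sN_s\|u^{\rm in}\|_1\le1/2$. The continuity argument used after
\eqref{lyap} then yields
\[
\|u(t)\|_s^2+\int_0^t\|\nabla_hu\|_s^2\,dt'\le\|u^{\rm in}\|_1^2 .
\]
With this value of $s$, inequality \eqref{one} gives \eqref{onebound} with $K$
independent of $\eps$. Subsections~\ref{sec-time} and~\ref{sec-stab} now apply
without change. They give existence, uniqueness, \eqref{strongbound} and
\eqref{stab} for all $\eps\in[0,1]$.

Finally, let $u=u^{(0)}$, $v=u^{(\eps)}$ and $\delta=v-u$. In the derivation of
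\eqref{stabode}, there is now one more term on the right side. It satisfies
\begin{align*}
-2\eps(\partial_zv,\partial_z\delta)_0
&=-2\eps\|\partial_z\delta\|_0^2-2\eps(\partial_zu,\partial_z\delta)_0\\
&\le\frac\eps2\|\partial_zu\|_0^2\le C\eps\|\nabla_hu\|_1^2,
\end{align*}
where the last step is Poincar\'e's inequality. Consequently,
\[
\frac d{dt}\|\delta\|_0^2+\|\nabla_h\delta\|_0^2
\le\Phi_u\|\delta\|_0^2+C\eps\|\nabla_hu\|_1^2,\qquad\delta(0)=0 .
\]
Gr\"onwall's inequality and \eqref{onebound} give \eqref{rate}. This proves
Theorem~\ref{thm-limit}.

\begin{remark}
The proof also covers the generalized quasilinear approximation of Marston,
Chini and Tobias \cite{MCT}, with a cutoff $\Lambda\ge0$ in the axial direction
only. In that model $\sigma=1$ if exactly one or all three of $|j|,|k|,|l|$ are
at most $\Lambda$, and $\sigma=0$ otherwise. Condition \eqref{sym} holds, but
\eqref{size} does not. However, for $w(r)=r^2$ and $|k|<|l|$ we have
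$w_l-w_k\le2L|j|$. The left side of \eqref{powerkernel} is therefore at most
$CL^2$, and it vanishes when $\mu>\Lambda+1$. Hence \eqref{one} holds with
$s=0$ and with $N_s$ replaced by $(2\Lambda+1)^{1/2}$, and \eqref{gal} gives
\eqref{onebound}. The remaining steps use only \eqref{sym} and the boundedness
of $\sigma$. Thus the conclusions of Theorem~\ref{thm-limit} hold for this
model, with constants depending on $\Lambda$ in place of $g$.
\end{remark}

\end{document}
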